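\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Sys}{\operatorname{Sys}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}

\title{Translation surfaces with systole within a factor of two of optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every large $g$ we construct a translation surface of genus $g$ and area $g$ whose systole is at least $0.297\log g$. This is within a factor $1.9$ of the largest possible value. The surfaces come from random covers of a piece of an equilateral surface, with the gluing of the sheets guided by a congruence group. We also show that the asymptotic upper bound known for general Riemannian metrics is not attained by translation surfaces.
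\end{abstract}

\section{Introduction}
\label{sec:intro}

By a \emph{translation surface} we mean a closed connected Riemann surface together with a non-zero holomorphic $1$-form $\omega$. The metric $|\omega|$ is flat apart from finitely many cone points, whose angles are multiples of $2\pi$. Its \emph{systole} is the least length of a non-contractible loop. Let $\Sys(g)$ be the supremum of the systole over translation surfaces of genus $g$ and area $g$. Dozier \cite{dozier26} recently proved that $\Sys(g)\ge C\log g$ for some unspecified $C>0$. This is the correct order of growth, so what remains is the constant. Our main result is the following.

\begin{thm}\label{thm:main}
For every sufficiently large $g$ there is a translation surface $T_g$ with $\genus(T_g)=\area(T_g)=g$ and
\[
\sys(T_g)\ge 0.297\,\log g .
\]
\end{thm}

For comparison, the hyperbolic surfaces that Cai \cite{cai26} constructs in every large genus have systole at least $(1-o(1))\log g$, which is the analogue of the Erd\H{o}s--Sachs bound for graphs. After rescaling to area $g$, that constant becomes $1/\sqrt{4\pi}=0.282\ldots$. Theorem \ref{thm:main} exceeds it, even though the curvature of a translation surface has to be concentrated at points.

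We deduce Theorem \ref{thm:main} from a general criterion. Call a translation surface $S$ \emph{rectangle-tiled} if it is assembled from finitely many copies of one rectangle, with horizontal and vertical sides, glued side to side by translations. A homeomorphism $f$ from $S$ to a hyperbolic surface $Y$ gives the universal cover $\widetilde S$ a hyperbolic distance $d_Y$, in addition to its flat distance $d_S$.

\begin{thm}\label{thm:general}
Let $S$ be rectangle-tiled, and let $f:S\to Y$ be a homeomorphism to a hyperbolic surface. Suppose that $x>0$ and $y\ge0$ satisfy
\begin{equation}\label{eq:series}
\sum_{\gamma\in\pi_1(S)}\exp\bigl(-x\,d_S(u,\gamma u)+y\,d_Y(u,\gamma u)\bigr)<\infty
\end{equation}
for one (equivalently, every) $u\in\widetilde S$. Then
\[
\liminf_{g\to\infty}\frac{\Sys(g)}{\log g}\ \ge\ \frac{3+4y}{3x}\,\sqrt{\frac{\genus(S)-1}{\area(S)}} .
\]
\end{thm}

As for upper bounds, the Katz--Sabourau inequality for Riemannian surfaces \cite{ks05} gives $\Sys(g)\le(1/\sqrt\pi+o(1))\log g$, where $1/\sqrt\pi=0.5641\ldots$. So the constant in Theorem \ref{thm:main} cannot be improved by a factor of $1.9$. One might hope that translation surfaces reach this upper bound, but they do not.

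\begin{prop}\label{prop:upper}
We have $\displaystyle\limsup_{g\to\infty}\frac{\Sys(g)}{\log g}<\frac1{\sqrt\pi}$.
\end{prop}

\begin{rmk}
We do not determine the optimal constant, and we do not show that $\Sys(g)/\log g$ converges. The same two questions are open for hyperbolic surfaces; see \cite{lp23,cai26}.
\end{rmk}

\paragraph{Previous work.}
The order of growth of $\Sys(g)$ was conjectured in \cite{chmw24}. Buser--Makover--Muetzel \cite{bmm26} obtained a lower bound of order $\sqrt{\log g/\log\log g}$. Dozier \cite{dozier26} then settled the conjecture by carrying congruence covers over to a translation surface with a bilipschitz map, and adjusting the genus with slits. Our starting point is his idea of comparing with congruence covers.

Those covers are due to Brooks \cite{brooks88} and Buser--Sarnak \cite{bs94}. Along a sequence of genera their hyperbolic systole is at least $\frac43\log g-O(1)$, which corresponds to the constant $0.376\ldots$ at area $g$. For hyperbolic surfaces in every genus, the coefficients $19/120$, $2/9$ and $1$ were obtained successively in \cite{ks25}, \cite{lp23} and \cite{cai26}.

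We borrow several other ideas. Bowen \cite{bowen09} showed that a free subgroup of a Lie group can be perturbed so as to lie virtually in a given cocompact lattice, by partitioning the quotient into small cells. Our covers are a random and quantitative form of his construction. The count in Lemma \ref{lem:return} is that of Sarnak--Xue \cite{sx91}, and the removal of a few short cycles from a random graph goes back to Erd\H{o}s \cite{erdos59}. The region where \eqref{eq:series} converges is bounded by a Manhattan curve in the sense of Burger \cite{burger93}. Equilateral surfaces are extremal for related problems \cite{bg21,cp21}. Proposition \ref{prop:upper} combines arguments of Katok \cite{katok82}, Katz--Sabourau \cite{ks05} and Hedenmalm \cite{hedenmalm20}.

\paragraph{Summary of proof.}
To reach systole $L$, we first cut a cover of $S$ along one short geodesic. This gives a surface $F$ with free fundamental group and very little boundary. We then take a random cover of $F$ with about $p^3$ sheets. The sheets are spread over the unit tangent bundle of the congruence surface of level $p$, and are glued according to the hyperbolic holonomy, with a small random error.

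A loop of hyperbolic length less than $4\log p-O(1)$ cannot lift to an embedded cycle. Every other loop of flat length at most about $L$ has few such lifts on average, and \eqref{eq:series} bounds the number of these loops. So the cover has few short cycles. We cut them, and close up the resulting boundary at negligible cost in area (Section \ref{sec:seq}). A cyclic cover and one slit give every genus (Section \ref{sec:all}). Theorem \ref{thm:main} follows by checking \eqref{eq:series} for an equilateral surface (Section \ref{sec:equi}). Section \ref{sec:upper} contains the upper bound.

We use throughout that the universal cover of a translation surface is CAT(0). In particular, geodesics in it are determined by their endpoints, closed geodesics are non-contractible, and the systole is the length of a closed geodesic.

\section{Surfaces with a given systole}
\label{sec:seq}

In this section and the next, $S,Y,f,x,y$ are as in Theorem \ref{thm:general}, and we put
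\[
A:=\frac{\area(S)}{\genus(S)-1}.
\]
Implied constants may depend on these data. For now we prescribe a lower bound for the systole, and ask only for an upper bound on the genus.

\begin{prop}\label{prop:seq}
Let $0<c<\frac{3+4y}{3x}$. For all sufficiently large $L$ there is a translation surface $X$ such that
\[
\sys(X)\ge L,\qquad 2\le\genus(X)\le e^{L/c},\qquad \frac{\area(X)}{\genus(X)-1}\le A+o(1),
\]
where $o(1)\to0$ as $L\to\infty$.
\end{prop}

We need three lemmas. The first allows us to work with surfaces that have boundary.

\begin{lemma}\label{lem:close}
Let $W$ be a compact surface, possibly disconnected, obtained from copies of a fixed rectangle by gluing some pairs of opposite sides by translations. Suppose that $N$ sides are left unglued, and that every loop in $W$ of length less than $L$ is contractible, where $L\ge1$. Then there is a finite disjoint union $X$ of translation surfaces, each of systole at least $L$, with
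\[
\area(X)=4\area(W)+O(NL^2),\qquad \chi(X)=4\chi(W)+O(N).
\]
\end{lemma}

\begin{proof}
To each unglued side $e$ attach a strip $e\times[0,L]$. Two of these strips meet at each of the $N$ vertices of $\partial W$. Between them insert a fan of one, two, three or four squares of side $L$, each with a corner at that vertex. Choose the number of squares so that the total angle at the vertex becomes a multiple of $2\pi$; all gluings can then be made by translations.

Call the result $W'$. Its boundary has horizontal and vertical sides, and one corner of angle $\pi/2$ for each square. Projecting each strip to its base and collapsing each fan to its vertex defines a $1$-Lipschitz homotopy equivalence $W'\to W$. So loops in $W'$ of length less than $L$ are contractible.

Now unfold $W'$ as one unfolds a billiard table. That is, take four copies of $W'$, related by the horizontal and vertical reflections, and glue each boundary side to the corresponding side of the copy reflected in that direction. We get a disjoint union $X$ of closed translation surfaces. Its area is as stated, and $\chi(X)$ is $4\chi(W)$ minus the number of corners of $W'$.

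Let $\gamma$ be a loop in $X$ of length less than $L$. If $\gamma$ stays in one copy of $W'$, it is contractible. Otherwise it meets a copy of a maximal straight side $\sigma$ of $\partial W'$. This side consists of the outer sides of two squares, possibly with the outer side of a strip between them. The four copies of these two or three pieces form a flat cylinder in $X$, of height $2L$ and circumference at least $4L$, whose core curve is made of the copies of $\sigma$. The loop $\gamma$ is too short to leave this cylinder or to wind around it, so again it is contractible.
\end{proof}

Next we introduce the congruence groups. Let $G=\mathrm{PSU}(1,1)$ act on the disc model of $\Hyp$, with origin $o$, and write $|h|:=d(o,ho)$ for $h\in G$. Fix a left-invariant Riemannian metric on $G$. Its volume is a bi-invariant Haar measure. Let $B(r)$ be the ball of radius $r$ about the identity. Let $\Lambda<G$ be the image of the group of matrices
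\[
\begin{pmatrix}\alpha&\sqrt3\,\beta\\ \sqrt3\,\bar\beta&\bar\alpha\end{pmatrix},
\qquad \alpha,\beta\in\Z[i],\quad |\alpha|^2-3|\beta|^2=1 .
\]
These are the norm one units of an order in the indefinite division quaternion algebra $(-1,3)_{\mathbb Q}$, so $\Lambda$ is discrete and cocompact \cite[Chapter 5]{skatok92}. For a prime $p>3$, let $\Lambda(p)$ be the image of the matrices with $\alpha\equiv1$ and $\beta\equiv0$ modulo $p$. This subgroup is normal. Its index is at most $2p^3$, since that bounds the number of solutions of the norm equation modulo $p$. Put $M_p:=\Lambda(p)\backslash G$.

\begin{lemma}\label{lem:return}
Let $0<r\le1$ and $h\in G\setminus B(r)$, and set $E:=\{z\in M_p: zh\in zB(r)\}$. Then:
\begin{enumerate}[(i)]
\item $E$ is empty if $|h|<4\log p-C$;
\item $\vol(E)\le C_\epsilon\, e^{\epsilon|h|}$ for every $\epsilon>0$.
\end{enumerate}
The constants $C$ and $C_\epsilon$ do not depend on $p$, $r$ or $h$.
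\end{lemma}

\begin{proof}
We first count the elements $\lambda\neq1$ of $\Lambda(p)$ with $|\lambda|\le T$. Write $\alpha=\alpha_1+i\alpha_2$, so that $|\alpha|=\cosh(|\lambda|/2)\le e^{T/2}$. The norm equation gives $\alpha_1^2\equiv1\pmod{p^2}$, and hence $\alpha_1\equiv1\pmod{p^2}$. If $\alpha_1=1$ then $\alpha_2^2=3|\beta|^2$, which forces $\lambda=1$. Thus $|\alpha_1|\ge p^2-1$, and there are no such $\lambda$ unless $T\ge4\log p-1$. In that case there are $O(e^{T/2}/p^2)$ choices for $\alpha_1$ and $O(e^{T/2}/p)$ choices for $\alpha_2$. By the divisor bound there are then $O_\epsilon(e^{\epsilon T})$ choices for $\beta$. The total is $O_\epsilon(p^{-3}e^{(1+\epsilon)T})$.

Let $D\subset G$ be a bounded fundamental domain for $\Lambda$. The deck group $\Lambda/\Lambda(p)$ preserves $E$. So $E$ is covered by at most $2p^3$ translates of the image of
\[
\bigcup_{\lambda\in\Lambda(p)}E_\lambda,\qquad E_\lambda:=\{z\in D: zh\in\lambda zB(r)\}.
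\]
Here $E_1$ is empty because $h\notin B(r)$. If $z\in E_\lambda$, then $d(zho,\lambda o)=O(1)$, and therefore $|\lambda|=|h|+O(1)$. This proves (i).

As $z$ ranges over the elements of $G$ with a given value of $zo$, the point $zho$ moves uniformly around a circle of radius $|h|$. The proportion of this circle within bounded distance of $\lambda o$ is $O(e^{-|h|})$. So $\vol(E_\lambda)=O(e^{-|h|})$, and summing over $\lambda$ proves (ii).
\end{proof}

The last lemma says that small errors have little effect on a product without much cancellation.

\begin{lemma}\label{lem:stable}
There is a constant $C\ge 1$ with the following property. Suppose $a_1,\dots,a_m\in G$ and $R\ge0$ satisfy
\[
|a_{i+1}\cdots a_t|+|a_{t+1}\cdots a_j|\le|a_{i+1}\cdots a_j|+R\qquad(0\le i\le t\le j\le m).
\]
If $b_t\in a_tB(r)$ for all $t$, and $Cmre^{R/2}\le1$, then $|b_1\cdots b_m|$ and $|a_1\cdots a_m|$ differ by at most $Cmre^{R/2}$.
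\end{lemma}

\begin{proof}
A matrix representing $a\in G$ has operator norm $\|a\|=e^{|a|/2}$. Replace the $a_t$ by the $b_t$ one at a time. Assume inductively that so far $|\cdot|$ has changed by at most $1$ on each product of consecutive factors. A product affected by the next replacement changes from $uv$ to $u\xi v$, where $\xi\in B(r)$ and $\|u\|\|v\|\le e^{(R+3)/2}\|uv\|$. Representing $\xi$ by a matrix near the identity, we get
\[
\|u\xi v-uv\|=O(re^{R/2})\,\|uv\|.
\]
So for a suitable $C$, this step changes $|uv|$ by at most $Cre^{R/2}$. There are $m$ steps, so the inductive assumption persists and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seq}]
Fix $\epsilon>0$ with $3\bigl(\frac{x}{3+4y}+\epsilon\bigr)<1/c$. For large $L$, set
\[
k:=\lceil L^{3/4}\rceil,\qquad \delta:=\exp(-L^{4/5}),\qquad L':=L+L^{4/5},
\]
and use Bertrand's postulate to choose a prime $p$ with
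\begin{equation}\label{eq:p}
\log p=\Bigl(\frac{x}{3+4y}+\epsilon\Bigr)L+O(1).
\end{equation}

\medskip\noindent\emph{Step 1: a surface with little boundary.}
Subdivide every rectangle of $S$ along its horizontal midline. The midlines join up to form simple closed geodesics that avoid the cone points; let $\sigma$ be one of them. It has non-zero period, so it is non-separating, and there is a surjection $H_1(S;\Z)\to\Z^3$ that kills it. Reducing modulo $k$ defines a cover of $S$ with deck group $(\Z/k\Z)^3$ and diameter $O(k)$. The curve $\sigma$ lifts to closed curves of the same length. Cut along one of these lifts to get a connected surface $F$. Then
\[
\area(F)=k^3\area(S),\qquad \chi(F)=k^3\chi(S),
\]
and $\partial F$ consists of $O(1)$ sides of rectangles. The universal cover $\widetilde F$ is a convex subset of $\widetilde S$.

At each interior vertex of the tiling of $F$, select a side leading to a vertex that is combinatorially closer to $\partial F$. The selected sides form a forest of depth $O(k)$ rooted on $\partial F$. Let $\Gamma\subset F$ be the graph with a vertex at the center of each rectangle, and an edge across each interior side that is not in the forest. The complement of $\partial F$ and the forest deformation retracts to $\Gamma$, so the inclusion $\Gamma\subset F$ is a homotopy equivalence. In particular the preimage $\widetilde\Gamma\subset\widetilde F$ is a tree, and covers of $\Gamma$ correspond to covers of $F$.

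The \emph{wall} of an edge $e$ of $\Gamma$ is the side crossed by $e$, together with the two forest paths from the ends of that side to the boundary. It consists of $O(k)$ sides. Walls are defined in the same way in any cover of $F$. For a walk $w$ in $\Gamma$, let $|w|_S$ and $|w|_Y$ be the flat and hyperbolic distances between the endpoints of a lift of $w$ to $\widetilde\Gamma$. A walk is \emph{reduced} if it does not backtrack.

\begin{claim}\label{claim:wall}
Let $u,v$ be vertices of $\widetilde\Gamma$. Every path from $u$ to $v$ in $\widetilde F$ meets the wall of each edge of the reduced walk from $u$ to $v$. Moreover, if $w=w'w''$ is a reduced walk in $\Gamma$, then $w$ has at most $e^{O(k)}(|w|_S+1)$ edges, and
\[
|w'|_Y+|w''|_Y\le|w|_Y+O(k).
\]
\end{claim}

\begin{proof}
A wall is a path with both ends on $\partial\widetilde F$. Since $\widetilde F$ is simply connected, its mod $2$ intersection number with every loop is zero. The reduced walk crosses the wall of each of its edges exactly once, which gives the first statement.

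It follows that the vertices of the reduced walk from $u$ to $v$ lie within $O(k)$ of the flat geodesic from $u$ to $v$. They are distinct centers of rectangles, and a ball of radius $O(k)$ in $\widetilde S$ contains $e^{O(k)}$ centers. This bounds their number. Finally, $d_S$ and $d_Y$ are quasi-isometric. By the Morse lemma, these vertices therefore also lie within $O(k)$ of the hyperbolic geodesic from $u$ to $v$, which gives the inequality.
\end{proof}

\medskip\noindent\emph{Step 2: a random cover.}
Call an embedded cycle in a cover of $\Gamma$ \emph{short} if, for some choice of starting vertex, it projects to a closed walk $w$ with $|w|_S\le L'$.

\begin{claim}\label{claim:cover}
For large $L$ there is a cover $\widehat\Gamma\to\Gamma$, possibly disconnected, of degree $n=p^3e^{o(L)}$, and a set of at most $n/k$ of its edges whose removal leaves no short cycle.
\end{claim}

\begin{proof}
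Using $f$, identify $(\widetilde S,d_Y)$ with $\Hyp$ and $\pi_1(S)$ with a subgroup of $G$. For each center $u$ of a rectangle in $\widetilde S$ choose $\Phi(u)\in G$ with $\Phi(u)o=u$, in such a way that $\Phi(\gamma u)=\gamma\Phi(u)$ for $\gamma\in\pi_1(S)$. If an oriented edge $e$ of $\Gamma$ lifts to an edge from $u$ to $v$, put $\rho(e):=\Phi(u)^{-1}\Phi(v)$. These elements lie in a finite set that does not depend on $L$. The reversed edge has $\rho(\bar e)=\rho(e)^{-1}$, and for a walk $w=e_1\cdots e_m$ we have
\[
|\rho(e_1)\cdots\rho(e_m)|=|w|_Y .
\]

Write $M=M_p$. Its injectivity radius is bounded below, since it covers the compact manifold $\Lambda\backslash G$. Give each edge $e$ of $\Gamma$ a preferred orientation, and for small $r$ define kernels on $M\times M$ by
\[
\kappa^r_e(z,z'):=\frac{\mathbf 1[z'\in z\rho(e)B(r)]}{\vol B(r)},\qquad
\kappa^r_{\bar e}(z,z'):=\kappa^r_e(z',z).
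\]
Let $\xi$ be uniformly distributed in $B(r)$. Then $\kappa_e^r(z,\cdot)$ is the density of $z\rho(e)\xi$, and $\kappa_{\bar e}^r(z,\cdot)$ is the density of $z\xi\rho(\bar e)$. So for an edge $e$ with either orientation, $\kappa_e^r(z,\cdot)$ is the density of $zb$, where $b$ is a random element of $\rho(e)B(O(r))$ whose law does not depend on $z$.

Partition $M$ into the Voronoi cells $Q$ of a maximal $\delta^2$-separated set. They have diameter at most $2\delta^2$ and volume comparable to $\delta^6$. Put
\[
K:=\frac{\delta^{-10}p^3}{[\Lambda:\Lambda(p)]},\qquad
n_Q:=\lceil K\vol Q\rceil,\qquad
n_e(Q,Q'):=\Bigl\lfloor K\int_{Q\times Q'}\kappa_e^\delta\Bigr\rfloor,
\]
and $n:=\sum_Qn_Q$. Each $n_Q$ is at least a constant times $\delta^{-4}$. Also $n$ is comparable to $\delta^{-10}p^3=p^3e^{o(L)}$. For given $e$ and $Q$, the integral is non-zero for only $O(\delta^{-3})$ cells $Q'$, so
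\begin{equation}\label{eq:deficit}
0\le n_Q-\sum_{Q'}n_e(Q,Q')=O(\delta n_Q).
\end{equation}

We now define a random graph $H$ lying over $\Gamma$. Over each vertex of $\Gamma$ place $n_Q$ vertices of type $Q$, for every $Q$. Over each edge $e$ place $n_e(Q,Q')$ edges whose tail has type $Q$ and whose head has type $Q'$, for every $Q,Q'$. This is consistent with reversing $e$. For each oriented edge $e$ and each $Q$, attach the tails of type $Q$ over $e$ to the vertices of type $Q$ over the tail of $e$, by a uniformly random injection. Choose all these injections independently. Over each edge of $\Gamma$ this gives a partial matching between two sets of size $n$. By \eqref{eq:deficit}, we can complete $H$ to a cover $\widehat\Gamma$ of degree $n$ by adding $O(k^3\delta n)$ edges.

Fix a non-trivial closed reduced walk $w=e_1\cdots e_m$ in $\Gamma$ with $|w|_S\le L'$. Then $|w|_Y=O(L)$, and $m\le e^{O(k)}$ by Claim \ref{claim:wall}. Let $N_w$ be the expected number of lifts of $w$ that are embedded cycles in $H$. To specify such a lift, we choose types $Q_1,\dots,Q_m=Q_0$, then $m$ distinct vertices of these types, and then $m$ distinct edges of the corresponding types. The probability that the $2m$ ends of these edges are attached as required is at most $\prod_t(n_{Q_t}-m)^{-2}$. Since $m^2=o(n_Q)$, this gives
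\[
N_w\le2\sum_{Q_1,\dots,Q_m}\ \prod_{t=1}^m\frac{n_{e_t}(Q_{t-1},Q_t)}{n_{Q_t}}
\le2\sum_{Q_1,\dots,Q_m}\ \prod_{t=1}^m\frac1{\vol Q_t}\int_{Q_{t-1}\times Q_t}\kappa^\delta_{e_t}.
\]

The right multiplications by the elements $\rho(e)$ are uniformly Lipschitz. So there is $r=\delta+O(\delta^2)$ such that, for all $e,Q,Q'$,
\[
\sup_{Q\times Q'}\kappa_e^\delta\le\frac{\vol B(r)}{\vol B(\delta)}\,\inf_{Q\times Q'}\kappa_e^r=(1+O(\delta))\inf_{Q\times Q'}\kappa_e^r .
\]
Since $m\delta\to0$, we obtain, with $z_0=z_m$,
\begin{equation}\label{eq:trace}
N_w\le3\int_{M^m}\prod_{t=1}^m\kappa^r_{e_t}(z_{t-1},z_t)\,dz_1\cdots dz_m
=3\,\mathbb E\int_M\kappa^r_{e_m}(zb_1\cdots b_{m-1},z)\,dz .
\end{equation}
Here the $b_t\in\rho(e_t)B(O(\delta))$ are independent random elements with the laws described above.

Put $h:=b_1\cdots b_{m-1}\rho(e_m)$. The last integrand in \eqref{eq:trace} is $O(\delta^{-3})$, and it vanishes unless $zh\in zB(O(\delta))$. By Claim \ref{claim:wall} we can apply Lemma \ref{lem:stable} with $R=O(k)$. Since $\delta e^{O(k)}\to0$, it gives $|h|=|w|_Y+o(1)$ for all values of the $b_t$. The walk $w$ is non-trivial in $\pi_1(S)$, so $|w|_Y\ge\sys(Y)$, and hence $h$ stays a definite distance from the identity. Lemma \ref{lem:return} now shows that, uniformly in $w$,
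\[
N_w\le e^{o(L)},\qquad\text{and}\qquad N_w=0\ \text{ unless }\ |w|_Y\ge4\log p-O(1).
\]

Distinct closed reduced walks at a given vertex represent distinct elements of $\pi_1(S)$. Also, the centers of rectangles in $\widetilde S$ form finitely many orbits. So by \eqref{eq:series}, the number of walks $w$ with $|w|_S\le L'$ and $|w|_Y\ge4\log p-O(1)$ is $O(k^3e^{xL'}p^{-4y})$. By \eqref{eq:p}, the expected number of short cycles in $H$ is therefore at most
\[
e^{xL+o(L)}p^{-4y}\le p^3e^{-3\epsilon L+o(L)}\le ne^{-\epsilon L}.
\]
Choose $H$ with at most this many short cycles. Remove from $\widehat\Gamma$ one edge of each of them, and all the edges not in $H$. The number of edges removed is at most $ne^{-\epsilon L}+O(k^3\delta n)\le n/k$.
\end{proof}

\medskip\noindent\emph{Step 3: cutting and closing up.}
Let $\widehat F\to F$ be the cover corresponding to $\widehat\Gamma$. Let $Z\subset\widehat F$ be the union of the walls of the removed edges, and let $W$ be the result of cutting $\widehat F$ along $Z$. Both $\partial\widehat F$ and $Z$ consist of $O(n)$ sides. So $W$ has $O(n)$ unglued sides, and
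\[
\area(W)=nk^3\area(S),\qquad\chi(W)=nk^3\chi(S)+O(n).
\]

We check that a loop $\gamma$ in $W$ of length less than $L$ is contractible in $W$. After a homotopy, $\gamma$ lies in the interior of $W$, is based at the center of a rectangle, and has length at most $L+O(1)$. Lift it to a path $\widetilde\gamma$ in $\widetilde F$, from $u$ to $v$. This path avoids the preimage $\widetilde Z$ of $Z$.

Suppose that $u\ne v$. By Claim \ref{claim:wall}, $\widetilde\gamma$ meets the wall of each edge of the reduced walk from $u$ to $v$. So this walk projects to a closed reduced walk in $\widehat\Gamma$ that uses no removed edge, and all its vertices lie within $O(k)$ of $\widetilde\gamma$. A minimal non-trivial closed subwalk of the projection is an embedded cycle. The endpoints of its lift are at flat distance at most $L+O(k)\le L'$, so this cycle is short. This contradicts Claim \ref{claim:cover}.

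Thus $\widetilde\gamma$ is a loop. The interior of $\widetilde F$ is a topological plane. Every wall runs out to the boundary, so $\widetilde Z$ meets this plane in a closed set with no compact component. The components of its complement are then simply connected. So $\widetilde\gamma$ contracts in the complement of $\widetilde Z$, and $\gamma$ contracts in $W$.

Lemma \ref{lem:close} now gives a union of translation surfaces of systole at least $L$. Since $L^2=o(k^3)$, its total area is $(4+o(1))nk^3\area(S)$, and its Euler characteristic is $(4+o(1))nk^3\chi(S)$. No component has positive Euler characteristic. Hence some component $X$ has genus at least $2$ and satisfies $\area(X)\le(A+o(1))(\genus(X)-1)$. Its genus is $O(nk^3)=p^3e^{o(L)}$, which is at most $e^{L/c}$ by \eqref{eq:p} and the choice of $\epsilon$.
\end{proof}

\section{Every large genus}
\label{sec:all}

Cyclic covers of the surfaces just built, used as in \cite{chmw24}, come close to any given genus. We make up the difference by attaching a small surface along a single slit.

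\begin{lemma}\label{lem:slit}
If $X_1$ and $X_2$ are translation surfaces of systole at least $L$, then there is a translation surface of systole at least $L$, genus $\genus(X_1)+\genus(X_2)$ and area $\area(X_1)+\area(X_2)$.
\end{lemma}

\begin{proof}
Choose parallel straight segments $s_i\subset X_i$ of length $L/2$ that avoid the cone points. They are isometrically embedded, because two distinct geodesics with the same endpoints have total length at least $L$. Slit along $s_1$ and $s_2$ and glue the sides crosswise. The resulting surface $X$ has the stated genus and area, and the slits form a circle $\sigma\subset X$ of length $L$. On $X_i$ consider the distance from the initial point of $s_i$. These two functions agree along $\sigma$, so they define a $1$-Lipschitz function $\tau$ on $X$.

Let $\gamma$ be a closed geodesic in $X$. If it is contained in $\sigma$, or is disjoint from $\sigma$, then its length is at least $L$. Otherwise it contains an arc $\alpha$ with endpoints $u,v\in\sigma$ and interior in $X_i\setminus s_i$, for some $i$. In $X_i$ the arc $\alpha$ is a geodesic. It differs from the part of $s_i$ with the same endpoints, which has length $|\tau(u)-\tau(v)|$. Hence $\length(\alpha)\ge L-|\tau(u)-\tau(v)|$. The rest of $\gamma$ has length at least $|\tau(u)-\tau(v)|$, so $\length(\gamma)\ge L$.
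\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $0<c'<c<\frac{3+4y}{3x}$. For large $g$, apply Proposition \ref{prop:seq} with $L=c'\log g$. We get a surface $X$ of genus $g_1\le g^{c'/c}$. Write
\[
g-1=j(g_1-1)+r,\qquad 1\le r\le g_1-1 .
\]
Let $X_1$ be a connected cyclic cover of $X$ of degree $j$. It has genus $g-r$, systole at least $L$, and area at most $(A+o(1))g$.

Let $X_2$ be the staircase surface of genus $r$, made of $2r-1$ squares of side $L$. Its saddle connections and regular closed geodesics have holonomy in $L\Z^2\setminus\{0\}$, so $\sys(X_2)\ge L$. Its area is at most $2g_1L^2=o(g)$.

Lemma \ref{lem:slit} yields a surface of genus $g$, systole at least $c'\log g$, and area at most $(A+o(1))g$. Rescaling it to area $g$ shows that $\liminf\Sys(g)/\log g\ge c'/\sqrt A$. Now let $c'$ tend to $\frac{3+4y}{3x}$.
\end{proof}

\section{An equilateral surface}
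\label{sec:equi}

It remains to choose $S$ and $Y$. Let $\zeta=e^{i\pi/3}$, and take four copies of the rhombus spanned by $1$ and $\zeta$. Glue right sides to left sides by the permutation $(1\,2\,3\,4)$, and tops to bottoms by $(1\,3)$. The commutator of these permutations is $(1\,3)(2\,4)$. So the resulting surface $S$ has two vertices, each of angle $4\pi$, and
\[
\genus(S)=2,\qquad\area(S)=2\sqrt3 .
\]
It covers the torus $\C/\Z[\zeta]$, with branching only over $0$. The grid with vertex set $\frac12\Z+\frac{\sqrt3}2i\Z\supset\Z[\zeta]$ pulls back to $S$, so $S$ is rectangle-tiled.

The surface $S$ is also tiled by eight unit equilateral triangles, with twelve corners at each vertex. Let $Y$ be obtained by replacing each of them with a hyperbolic equilateral triangle with angles $\pi/6$, and let $f$ take each triangle to its replacement.

\begin{lemma}\label{lem:equi}
For this $S$ and $Y$, the series \eqref{eq:series} converges when $x=11.45$ and $y=4$.
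\end{lemma}

\begin{proof}
Fix a vertex $u$ of the triangulation of $\widetilde S$, and put $\Psi(v):=\cosh^4d_Y(u,v)$. For a saddle connection $s$, write $s_+$ for its terminal point. We will show that for every vertex $v$,
\begin{equation}\label{eq:super}
\sum_{s\text{ starting at }v}e^{-x\length(s)}\,\Psi(s_+)\le0.99\,\Psi(v).
\end{equation}
The flat geodesic from $u$ to any vertex is a chain of saddle connections. Iterating \eqref{eq:super} therefore gives $\sum_ve^{-x\,d_S(u,v)}\Psi(v)\le100$, which implies the lemma.

The rotation of order $12$ about $v$ preserves both the flat and the hyperbolic distances between vertices. Consider an orbit $s^1,\dots,s^{12}$ of saddle connections starting at $v$, and let $\ell=d_Y(v,s^t_+)$ and $d=d_Y(u,v)$. By the hyperbolic law of cosines,
\[
\cosh d_Y(u,s^t_+)=\cosh d\cosh\ell-\sinh d\sinh\ell\cos\theta_t ,
\]
where the twelve angles $\theta_t$ are equally spaced. Over these angles $\cos$, $\cos^2$, $\cos^3$ and $\cos^4$ have averages $0$, $\frac12$, $0$ and $\frac38$. Since $\sinh d\le\cosh d$, we get $\sum_t\Psi(s^t_+)\le P(\ell)\Psi(v)$, where
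\[
P(\ell):=12\cosh^4\ell+36\cosh^2\ell\sinh^2\ell+\tfrac92\sinh^4\ell\le52.5\cosh^4\ell .
\]
Each orbit has one member in a given half-open sector of angle $\pi/3$ at $v$. So the orbits are indexed by the primitive vectors $m_1+m_2\zeta$ with $m_1\ge1$ and $m_2\ge0$. Put $q=m_1+m_2$. There are two cases.

\begin{enumerate}[(i)]
\item $q=1$. This is the orbit of edges. The side length $a$ of our hyperbolic triangle satisfies
\[
\cosh a=\frac{\cos(\pi/6)}{1-\cos(\pi/6)}=3+2\sqrt3 .
\]
Hence $P(a)=44892+25920\sqrt3<89787$. Since $e^x>93900$, this orbit contributes less than $0.957\,\Psi(v)$ to \eqref{eq:super}.

\item $q\ge2$. There are at most $q-1$ orbits with a given $q$. Their flat length is $(m_1^2+m_1m_2+m_2^2)^{1/2}\ge\frac{\sqrt3}2q$, and each of their members crosses
\[
(m_1-1)+(m_2-1)+(q-1)=2q-3
\]
edges. Joining the hyperbolic midpoints of these edges in order shows that $\ell\le2b+2(q-2)\mu$. Here $b$ is the altitude of the hyperbolic triangle, and $\mu$ is the distance between the midpoints of two of its sides. The law of cosines gives
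\begin{align*}
\cosh2b&=\cosh^2a-\tfrac12\sinh^2a=11+6\sqrt3<21.4,\\
\cosh\mu&=\cosh^2\tfrac a2-\tfrac{\sqrt3}2\sinh^2\tfrac a2=\tfrac{1+\sqrt3}2,
\end{align*}
so $e^\mu<2.3$ and $\cosh\ell\le21.4\cdot2.3^{2(q-2)}$. Also $e^{x\sqrt3/2}>20000$. All these orbits together therefore contribute at most $\Psi(v)$ times
\[
\sum_{q\ge2}(q-1)\,\frac{52.5\cdot21.4^4}{20000^2}\Bigl(\frac{2.3^8}{20000}\Bigr)^{q-2}
\le\frac{0.028}{(1-0.04)^2}<0.031 .
\]
\end{enumerate}
Adding the two contributions proves \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:general} and Lemma \ref{lem:equi},
\[
\liminf_{g\to\infty}\frac{\Sys(g)}{\log g}\ge\frac{19}{3\cdot11.45\cdot\sqrt{2\sqrt3}}=0.2971\ldots>0.297 .\qedhere
\]
\end{proof}

\begin{rmk}
Chains of edges that leave six triangles on each side at every vertex are geodesics for both $S$ and $Y$. So every map homotopic to $f$ has Lipschitz constant at least $a=2.553\ldots$. Transferring the bound $\frac43\log g$ through such a map, in the manner of \cite{dozier26}, could give at best $\frac4{3a}(2\sqrt3)^{-1/2}=0.280\ldots$, which is less than $1/\sqrt{4\pi}$. The random cover does better because curves that are stretched by nearly $a$ are rare enough to be cut.
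\end{rmk}

\section{The upper bound}
\label{sec:upper}

The reason for Proposition \ref{prop:upper} is that the hyperbolic norm of a holomorphic $1$-form cannot be close to constant. Hedenmalm \cite{hedenmalm20} studies this phenomenon quantitatively; a compactness argument is enough here.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $(X,\omega)$ have genus $g\ge2$, area $g$ and systole $L>6$. Let $\phi$ be the pointwise norm of $\omega$ in the hyperbolic metric of the Riemann surface $X$. Write $\langle\cdot\rangle$ for the average with respect to hyperbolic area, so that $\langle\phi^2\rangle=g/(4\pi(g-1))$.

There is an absolute $\eta>0$ such that, for every holomorphic $1$-form on a hyperbolic disc of radius $1$, with norm $\psi$, the average of $(\psi-1)^2$ over the disc is at least $\eta$. Otherwise, normal families would produce a form $u(z)\,dz$ with $|u(z)|=2/(1-|z|^2)$ near $0$. This is impossible, since $\log|u|$ is harmonic. Apply this fact to $t\omega$, and average over the center of the disc. We get $\langle(t\phi-1)^2\rangle\ge\eta$ for all $t>0$. The choice $t=\langle\phi\rangle/\langle\phi^2\rangle$ gives
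\begin{equation}\label{eq:gap}
\langle\phi\rangle^2\le(1-\eta)\langle\phi^2\rangle .
\end{equation}

Let $\mathsf h$ be the exponential growth rate of flat balls in the universal cover. We bound it from below as in \cite{katok82}. A hyperbolic geodesic segment of length $T$ with uniformly random initial vector has expected flat length $T\langle\phi\rangle$. By Markov's inequality, there is a point from which a proportion at least $1/(T+1)$ of these segments have flat length at most $(T+1)\langle\phi\rangle$. In the universal cover, their endpoints meet at least $c_Xe^T/T$ translates of a bounded fundamental domain, where $c_X>0$ does not depend on $T\ge1$. Hence $\mathsf h\ge1/\langle\phi\rangle$.

We bound $\mathsf h$ from above as in \cite{ks05}. Take a maximal $1$-separated set in the flat metric. Balls of radius $1/2$ have area at least $\pi/4$, so the set has at most $4g/\pi$ points. An open ball of radius $L/2$ in the universal cover contains at most one lift of each point. Two lifts at distance at most $j(L/2-3)$ are joined by a chain of lifts with $j$ steps, each of length less than $L/2$. So at most $(4g/\pi)^j$ lifts lie within that distance of a given one, and $\mathsf h\le\log(4g/\pi)/(L/2-3)$.

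Combining the two bounds on $\mathsf h$ with \eqref{eq:gap}, we conclude that
\[
L\le2\langle\phi\rangle\log(4g/\pi)+6\le\Bigl(\sqrt{\frac{1-\eta}{\pi}}+o(1)\Bigr)\log g .\qedhere
\]
\end{proof}

\begin{thebibliography}{CHMW24}

\bibitem[BG21]{bg21} C. Boissy and S. Geninska, \emph{Systoles in translation surfaces}, Bull. Soc. Math. France \textbf{149} (2021), 417--438.

\bibitem[Bow09]{bowen09} L. Bowen, \emph{Free groups in lattices}, Geom. Topol. \textbf{13} (2009), 3021--3054.

\bibitem[Bro88]{brooks88} R. Brooks, \emph{Injectivity radius and low eigenvalues of hyperbolic manifolds}, J. Reine Angew. Math. \textbf{390} (1988), 117--129.

\bibitem[Bur93]{burger93} M. Burger, \emph{Intersection, the Manhattan curve, and Patterson--Sullivan theory in rank 2}, Internat. Math. Res. Notices (1993), no. 7, 217--225.

\bibitem[BMM26]{bmm26} P. Buser, E. Makover and B. Muetzel, \emph{Translation surfaces with large systoles}, J. Topol. Anal. \textbf{18} (2026), 1489--1504.

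\bibitem[BS94]{bs94} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem[Cai26]{cai26} Y. Cai, \emph{A note on surfaces with large systoles}, arXiv:2608.26660.

\bibitem[CP21]{cp21} P. Colognese and M. Pollicott, \emph{Minimizing entropy for translation surfaces}, arXiv:2110.07929.

\bibitem[CHMW24]{chmw24} T. Columbus, F. Herrlich, B. Muetzel and G. Weitze-Schmith\"usen, \emph{Systolic geometry of translation surfaces}, Exp. Math. \textbf{33} (2024), 357--378.

\bibitem[Doz26]{dozier26} B. Dozier, \emph{Translation surfaces with logarithmically growing systole}, arXiv:2611.21853.

\bibitem[Erd59]{erdos59} P. Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem[Hed20]{hedenmalm20} H. Hedenmalm, \emph{Bloch functions, asymptotic variance, and geometric zero packing}, Amer. J. Math. \textbf{142} (2020), 267--321.

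\bibitem[Kat82]{katok82} A. Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 339--365.

\bibitem[Kat92]{skatok92} S. Katok, \emph{Fuchsian groups}, University of Chicago Press, 1992.

\bibitem[KS05]{ks05} M. G. Katz and S. Sabourau, \emph{Entropy of systolically extremal surfaces and asymptotic bounds}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1209--1220.

\bibitem[KS25]{ks25} M. G. Katz and S. Sabourau, \emph{Logarithmic systolic growth for hyperbolic surfaces in every genus}, Proc. Amer. Math. Soc. \textbf{153} (2025), 325--330.

\bibitem[LP23]{lp23} M. Liu and B. Petri, \emph{Random surfaces with large systoles}, arXiv:2312.11428.

\bibitem[SX91]{sx91} P. Sarnak and X. Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

\end{thebibliography}

\end{document}
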